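\documentclass[10pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\iso}{Iso}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Extremely non-complex spaces of every density]
{Extremely non-complex Banach spaces of every density and their isometries}
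\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\kappa$ be an infinite cardinal and let $E$ be a real Banach space of
density at most $\kappa$. We construct a Banach space $X$ of density $\kappa$
which is extremely non-complex (that is, $\|\Id+T^2\|=1+\|T^2\|$ for all
operators $T$ on $X$), has no surjective isometries other than $\pm\Id$,
contains a $1$-complemented copy of $E$, and whose dual has $E^*$ as an
$L$-summand. In particular, separable infinite-dimensional extremely
non-complex spaces exist, and there is a separable space with trivial isometry
group whose dual admits all the isometries of $\ell_2$. This answers a question
of Koszmider, Mart\'{\i}n and Mer\'{\i}.
\end{abstract}

\maketitle

\section{Introduction}

We work with real Banach spaces and in ZFC. Operators are bounded and linear.
For a Banach space $X$, the symbols $X^*$, $L(X)$ and $\iso(X)$ stand for its
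dual, its algebra of operators and its group of surjective linear isometries.

An operator $S\in L(X)$ satisfies the \emph{Daugavet equation} if
$\|\Id+S\|=1+\|S\|$. The space $X$ is \emph{extremely non-complex} if all
squares satisfy this equation, that is,
$$
\|\Id+T^2\|=1+\|T^2\| \qquad \bigl(T\in L(X)\bigr).
$$
Kadets, Mart\'{\i}n and Mer\'{\i} \cite[Question~4.11]{KaMaMe} asked whether
this can happen in infinite dimensions. Koszmider, Mart\'{\i}n and Mer\'{\i}
\cite{KMM} found the first examples, among them the spaces $C(K)$ with $K$
perfect on which every operator is a weak multiplier in the sense of
\cite{Koszmider}. Mart\'{\i}n and Mer\'{\i} \cite{MM} proved that an
infinite-dimensional extremely non-complex space has no unconditional basis,
and Langemets \cite{Langemets} has recently shown that it has the Daugavet
property.

Our starting point is the main theorem of \cite{KMM2}, which strengthens an
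earlier example of Mart\'{\i}n \cite{MarIso}. It provides, for every
\emph{separable} space $E$, a \emph{non-separable} extremely non-complex space
$X$ such that $\iso(X)=\{\Id,-\Id\}$ and $X^*=E^*\oplus_1 Z$. The question of
whether $X$ can be separable is left open in \cite[\S6]{KMM2}. The space $X$ is
a subspace of a $C(K)$ space with few operators, and the supply of such $C(K)$
spaces has grown since then. Koszmider and Silber \cite{KS} build one around
any given space of density at most the continuum which has no quotient
isomorphic to $\ell_\infty$. Under the generalized continuum hypothesis,
Koszmider, Shelah and \'Swi\c{e}tek \cite{KSS} obtain arbitrarily large ones.
None of these spaces is separable. In fact, a separable infinite-dimensional
$C(K)$ space is isomorphic to its square, so it carries an operator $T$ with
$T^2=-\Id$. To our knowledge, no separable infinite-dimensional extremely
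non-complex space was known.

The purpose of this paper is to remove the hypothesis on $E$ and, at the same
time, to obtain the least possible density for $X$. We prove in
Theorem~\ref{thm:main} that {\slshape for every infinite cardinal $\kappa$ and
every Banach space $E$ of density at most $\kappa$, there is an extremely
non-complex space $X$ of density $\kappa$ such that $\iso(X)=\{\Id,-\Id\}$,
$X^*=E^*\oplus_1Z$, and $E$ is isometric to a $1$-complemented subspace of
$X$.}

We make no use of $C(K)$ spaces with few operators. The spaces of \cite{KMM2}
have the form $C_E(K\|L)=\{f\in C(K):f|_L\in E\}$ for one nowhere dense set
$L$. In section~\ref{sec:notation} we impose a condition of this kind on each
member of a dense family of nowhere dense sets, using a different Banach space,
which we call a \emph{fibre}, on each of them. The compact space is obtained by
blowing up points, in the manner of Fedorchuk's resolutions (see
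\cite{Watson}). As in \cite{Werner,KMM2}, an operator $T$ is studied through
its diagonal $g_T(t)=T^*(\delta_t)(\{t\})$. We show in section~\ref{sec:avoid}
that, if the fibres are sufficiently different from one another, then
$g_{ST}=g_Sg_T$ outside a meager set. This makes the space extremely
non-complex and, as we see in section~\ref{sec:isometries}, leaves it with only
two isometries. For $E=\ell_2$ and $\kappa=\aleph_0$, the spaces $\ell_p$ can
serve as fibres (Example~\ref{ex:ell2}).

For a general $E$ we need $\kappa$ many fibres of density at most $\kappa$,
none of which factors through $E$ or through another one. They are constructed
in section~\ref{sec:fibres}. The finite-dimensional estimate used there is a
variant of the one in Davie's construction of a space without the approximation
property \cite{Davie}. The counting argument is modelled on the proof by
Johnson and Szankowski \cite{JS} that no separable space is complementably
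universal for the separable spaces. To reach all cardinals, we arrange Davie's
blocks along well-founded trees, whose ranks play the role that heights play in
the theory of abelian $p$-groups. Section~\ref{sec:main} puts the two
constructions together.

Let us fix some more notation. The closed unit ball of $X$ is $B_X$, and $M(K)$
is the space of Radon measures on a compact Hausdorff space $K$. A subspace $Y$
of $X$ is an \emph{$L$-summand} if $X=Y\oplus_1W$ for some subspace $W$, and it
is an \emph{$M$-ideal} if $Y^\perp$ is an $L$-summand of $X^*$. Two classical
facts will be used (see \cite{AK}). First, in an $\ell_1$-sum of
finite-dimensional spaces, weakly null sequences are norm null (the Schur
property). Second, $\mu_n(f_n)\to0$ whenever $(f_n)$ is weakly null in $C(K)$
and $(\mu_n)$ is weakly null in $M(K)$ (the Dunford--Pettis property).

\section{Notation and preliminary results on the spaces $X(\F)$}
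\label{sec:notation}

Fix an infinite cardinal $\kappa$. Let $\Omega=\ell_1(\kappa)$ with its norm
topology, and write $B(t,r)$ for its open balls. The words meager and residual
always refer to $\Omega$. For every $n\in\N$ choose a maximal $1/n$-separated
set $Q_n\subseteq\Omega$, and put
$$
Q=\bigcup_{n\in\N}Q_n,\qquad G=\Omega\setminus Q.
$$
The set $Q$ is dense and has cardinality $\kappa$. Each $Q_n$ is closed and
nowhere dense, so $G$ is residual, and hence dense. Moreover, $G$ is connected,
because every affine plane meets $Q$ in a countable set, and a plane with
countably many points removed is path connected.

We also fix a point $q_0\in Q$ and a family $\F=(F_q)_{q\in Q}$ of Banach
spaces of density at most $\kappa$, the \emph{fibres}. Each $F_q$ is regarded
isometrically as a subspace of $\ell_\infty(\kappa)=\Omega^*$. For
$t\in\Omega$, $q\in Q$ and $x\in F_q$, define bounded continuous functions on
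$G$ by
$$
\rho_t(s)=\min\{1,\|s-t\|\},\qquad
[u_qx](s)=\frac{x(s-q)}{\|s-q\|}\qquad (s\in G).
$$
Let $\mathcal P$ be the unital algebra generated by the functions $\rho_q$ and
$u_qx$, where $q\in Q$ and $x\in F_q$. Its uniform closure has density at most
$\kappa$. This closure contains every $\rho_t$, so it separates points from
closed subsets of $G$. It can therefore be identified with $C(K)$ for a
compactification $K$ of $G$. We use the same symbol for a function on $G$ and
for its continuous extension to $K$, and we set
$$
L_t=\{z\in K\,:\,\rho_t(z)=0\}\qquad(t\in\Omega).
$$
These closed sets are pairwise disjoint, since the inequality
\begin{equation}\label{eq:rho}
\rho_t+\rho_{t'}\geq\min\{1,\|t-t'\|\}
\end{equation}
holds on $G$, and hence on $K$.

\begin{lemma}\label{lemma:fibres}
We have $L_t=\{t\}$ for $t\in G$. For $q\in Q$, the set $L_q$ is nonempty and
the following hold:
\begin{enumerate}
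\item[(a)] $\|f|_{L_q}\|=\limsup_{s\to q,\,s\in G}|f(s)|$ for every
$f\in C(K)$.
\item[(b)] All the functions $\rho_t$, and all the functions $u_rx$ with
$r\neq q$, are constant on $L_q$. Consequently, each element of $\mathcal P$ is
constant on all but finitely many of the sets $L_q$.
\item[(c)] $\|(c+u_qx)|_{L_q}\|=\|c+u_qx\|=|c|+\|x\|$ for $c\in\R$ and
$x\in F_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
A net in $G$ converges to $t$ in $\Omega$ exactly when $\rho_t$ tends to zero
along it. Thus $L_t$ is the set of cluster points in $K$ of such nets. This
gives the first two assertions and (a). The functions in (b) have a limit at
$q$, so (b) follows from (a). For (c), observe that the formula defining $u_qx$
makes sense and is continuous on $\Omega\setminus\{q\}$. On every punctured
ball centred at $q$, it has supremum $\|x\|$ and infimum $-\|x\|$. It remains
to use the density of $G$ and (a).
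\end{proof}

\begin{definition}
Consider the closed subspaces $E_q\subseteq C(L_q)$ given by
$$
E_{q_0}=\{(u_{q_0}x)|_{L_{q_0}}:x\in F_{q_0}\},\qquad
E_q=\{(c+u_qx)|_{L_q}:c\in\R,\ x\in F_q\}\quad(q\neq q_0).
$$
We define
$$
X(\F)=\{f\in C(K)\,:\,f|_{L_q}\in E_q\text{ for every }q\in Q\}.
$$
\end{definition}

Until the end of section~\ref{sec:isometries} we write $X$ for $X(\F)$. By
Lemma~\ref{lemma:fibres}, $E_{q_0}$ is isometric to $F_{q_0}$, and $E_q$ is
isometric to $\R\oplus_1F_q$ for $q\neq q_0$. Let $P_q:X\longrightarrow E_q$ be
the restriction operator.

If $h\in C(K)$ is constant on every $L_q$, then $hX\subseteq X$. If in addition
$h$ vanishes on $L_{q_0}$, then $h\in X$. We will mostly apply this to the
functions
$$
h_{t,n}=\max\{0,1-n\rho_t\}\qquad(t\in\Omega,\ n\in\N),
$$
which converge pointwise on $K$ to the characteristic function of $L_t$ as
$n\to\infty$. For instance, as $e$ runs through the unit vector basis of
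$\Omega$, the functions $h_{q_0+2e,1}$ are disjoint norm-one elements of $X$.
Hence \emph{the density of $X$ is exactly $\kappa$}.

Given a finite set $D\subseteq Q$, call an integer $n>2$ \emph{admissible} for
$D$ if distinct points of $D\cup\{q_0\}$ are at distance greater than $2/n$. In
that case, the functions $h_{q,n}$ with $q\in D\cup\{q_0\}$ are pairwise
disjoint by \eqref{eq:rho}. For $q\in D$, the formula
$$
I_{q,n}\bigl((c+u_qx)|_{L_q}\bigr)=h_{q,n}\,(c+u_qx)
$$
(with $c=0$ if $q=q_0$) then defines an operator $I_{q,n}:E_q\longrightarrow X$.
Indeed, $I_{q,n}y$ equals $y$ on $L_q$, is constant on every other $L_r$, and
vanishes on $L_r$ for $r\in(D\cup\{q_0\})\setminus\{q\}$. By
Lemma~\ref{lemma:fibres}(c),
\begin{equation}\label{eq:extension}
|I_{q,n}y|\leq\|y\|\,h_{q,n}\qquad(y\in E_q).
\end{equation}

We can now describe the dual of $X$. Write
$$
M_0=\{\mu\in M(K)\,:\,|\mu|(L_q)=0\text{ for every }q\in Q\}.
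$$

\begin{lemma}\label{lemma:dual}
The map which associates with $\bigl(\mu,(\phi^q)_{q\in Q}\bigr)$ the
functional
$$
\phi(f)=\int f\,d\mu+\sum_{q\in Q}\phi^q(P_qf)\qquad(f\in X)
$$
is an isometry from
$M_0\oplus_1\bigl(\bigoplus_{q\in Q}E_q^*\bigr)_{\ell_1}$ onto $X^*$.
\end{lemma}

\begin{proof}
The map is clearly a contraction. Every $\phi\in X^*$ is represented by some
$\nu\in M(K)$, and $|\nu|(L_q)>0$ for only countably many $q$. Thus
$\nu=\mu+\sum_q\nu|_{L_q}$ with $\mu\in M_0$, which shows that the map is onto.

Now fix $\bigl(\mu,(\phi^q)\bigr)$ and $\eps>0$. Take $f\in\mathcal P$ with
$\|f\|\leq1$ and $\int f\,d\mu>\|\mu\|-\eps$. Take a finite set $D\subseteq Q$
containing $q_0$ such that $f$ is constant on $L_q$ for $q\notin D$ and
$\sum_{q\notin D}\|\phi^q\|<\eps$. Finally, take $y_q\in B_{E_q}$ with
$\sum_{q\in D}\phi^q(y_q)>\sum_{q\in D}\|\phi^q\|-\eps$. For $n$ admissible for
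$D$, let
$$
f_n=\Bigl(1-\sum_{q\in D}h_{q,n}\Bigr)f+\sum_{q\in D}I_{q,n}y_q.
$$
This function equals $y_q$ on $L_q$ for $q\in D$ and is constant on the other
sets $L_q$, so it belongs to $X$. By \eqref{eq:extension}, $\|f_n\|\leq1$.
Moreover, $f_n\to f$ pointwise outside $\bigcup_{q\in D}L_q$, hence
$|\mu|$-almost everywhere. By dominated convergence,
\begin{equation*}
\|\phi\|\geq\limsup_n\phi(f_n)\geq\|\mu\|+\sum_{q\in Q}\|\phi^q\|-4\eps.
\qedhere
\end{equation*}
\end{proof}

\begin{corollary}\label{cor:complemented}
There is a contractive projection on $X$ whose range is isometric to $F_{q_0}$
and whose kernel $J$ is an $M$-ideal. The $L$-summand $J^\perp$ of $X^*$ is
isometric to $F_{q_0}^*$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lemma:fibres}, $u_{q_0}(F_{q_0})$ is a subspace of $X$ isometric
to $F_{q_0}$, and $P_{q_0}$ maps it isometrically onto $E_{q_0}$. This gives a
contractive projection with kernel $J=\ker P_{q_0}$. The annihilator
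$J^\perp=P_{q_0}^*(E_{q_0}^*)$ is one of the summands in
Lemma~\ref{lemma:dual}.
\end{proof}

For $T\in L(X)$ and $t\in G$, let $g_T(t)$ be the mass that the
$M_0$-component of $T^*(\delta_t)$ gives to $\{t\}$. Equivalently,
$g_T(t)=\nu(\{t\})$ for any $\nu\in M(K)$ representing $T^*(\delta_t)$. The map
$T\longmapsto g_T$ is linear, $g_{\Id}=1$ and $|g_T|\leq\|T\|$. Since
$\delta_t\in M_0$, Lemma~\ref{lemma:dual} gives
\begin{equation}\label{eq:atom}
\|c\,\delta_t+T^*(\delta_t)\|=|c+g_T(t)|+\|T^*(\delta_t)\|-|g_T(t)|
\qquad(c\in\R,\ t\in G).
\end{equation}
The following criterion is the version for our spaces of one used in
\cite{Werner} and \cite[\S2]{KMM2}.

\begin{lemma}\label{lemma:daugavet}
If $T\in L(X)$ and $g_T\geq0$ on a dense subset of $G$, then $T$ satisfies the
Daugavet equation.
\end{lemma}

\begin{proof}
At each point $t$ of that subset, \eqref{eq:atom} gives
$\|\Id+T\|\geq1+\|T^*(\delta_t)\|$. The subset is dense in $K$, so the supremum
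of $\|T^*(\delta_t)\|$ over it is $\|T\|$.
\end{proof}

Our last preliminary result says that, on a suitable small ball, an operator is
close to a multiple of the identity. No measurability of $g_T$ is needed.

\begin{lemma}\label{lemma:local}
Let $T_1,\ldots,T_m\in L(X)$, let $N\subseteq G$ be non-meager and let
$\eps>0$. Then there are $t_0\in N$ and an open ball $W\subseteq\Omega$ such
that
$$
\bigl\|P_q\bigl(T_kf-g_{T_k}(t_0)f\bigr)\bigr\|\leq\eps\|f\|
\qquad(k=1,\ldots,m)
$$
for every $q\in Q\cap W$ and every $f\in X$ which vanishes on $G\setminus W$.
\end{lemma}

\begin{proof}
Fix $t\in N$ and measures $\nu_k$ representing $T_k^*(\delta_t)$. There is
$n(t)\in\N$ such that $|\nu_k|(\{0<\rho_t\leq1/n(t)\})<\eps/2$ for all $k$. If
$f\in X$ vanishes on $G\setminus B(t,1/n(t))$, then by density it vanishes on
the open subset $\{\rho_t>1/n(t)\}$ of $K$. As $L_t=\{t\}$, it follows that
\begin{equation}\label{eq:local}
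\bigl|[T_kf](t)-g_{T_k}(t)f(t)\bigr|\leq\tfrac{\eps}{2}\|f\|.
\end{equation}

Split $N$ into countably many sets on each of which $n(t)$ is constant and
every $g_{T_k}$ has oscillation at most $\eps/2$. One of these sets, say $N'$,
is dense in some open ball $W$. Pick $t_0\in N'$, and shrink $W$ so that its
diameter is less than $1/n(t_0)$. If $f$ vanishes on $G\setminus W$, then
\eqref{eq:local} applies at every $t\in N'\cap W$ and yields
$$
\bigl|[T_kf](t)-g_{T_k}(t_0)f(t)\bigr|\leq\eps\|f\|.
$$
By continuity, this holds for all $t\in G\cap W$. We conclude by
Lemma~\ref{lemma:fibres}(a).
\end{proof}

\section{Spaces $X(\F)$ when the fibres avoid each other}\label{sec:avoid}

We first make precise in which sense the fibres have to be different.

\begin{definition}
A \emph{trace system} on a Banach space $F$ is a family of pairs
$$
(e_{i,j},e_{i,j}^*)\in B_F\times B_{F^*}\qquad(i\geq i_0,\ 1\leq j\leq2^i)
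$$
such that $e_{i,j}^*(e_{i,j})=1$ and, in the lexicographic order, the sequences
$(e_{i,j})$ and $(e_{i,j}^*)$ are weakly null in $F$ and in $F^*$,
respectively. Given such a system, we write
$$
\tau_i(U)=2^{-i}\sum_{j=1}^{2^i}e_{i,j}^*(Ue_{i,j})\qquad\bigl(U\in L(F)\bigr).
$$
We say that $F$, with its trace system, \emph{avoids} a Banach space $Y$ if
$\lim_i\tau_i(BA)=0$ for all operators $A:F\longrightarrow Y$ and
$B:Y\longrightarrow F$. The family $\F$ is \emph{incomparable} if, for every
$q\in Q\setminus\{q_0\}$, the space $F_q$ is equipped with a trace system and
avoids $F_r$ for all $r\in Q\setminus\{q\}$.
\end{definition}

No trace system is required on $F_{q_0}$. Note that $\tau_i(\Id)=1$ and
$|\tau_i(U)|\leq\|U\|$, and that $\tau_i(U)\to0$ when $U$ is compact. In
particular, a space which avoids $Y$ also avoids $\R\oplus_1Y$.

The next result passes from the individual fibres to the whole space.

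\begin{prop}\label{prop:avoid}
Suppose that $\F$ is incomparable and let $q\in Q\setminus\{q_0\}$. If
$A:F_q\longrightarrow X$ and $B:X\longrightarrow F_q$ are operators and
$P_qA=0$, then $\lim_i\tau_i(BA)=0$.
\end{prop}

\begin{proof}
Assume that $\|A\|\leq1$ and fix $\eps>0$. The functionals
$\phi_{i,j}=B^*e_{i,j}^*$ form a weakly null sequence in $X^*$. Let
$\mu_{i,j}\in M_0$ and $\phi_{i,j}^r\in E_r^*$ be their components in the
decomposition of Lemma~\ref{lemma:dual}.

We claim that there is a finite set $D\subseteq Q$ such that
\begin{equation}\label{eq:tail}
\sum_{r\notin D}\|\phi_{i,j}^r\|\leq\eps\qquad\text{for all }i,j.
\end{equation}
Otherwise, we could find pairwise disjoint finite sets $D_m\subseteq Q$, terms
$\psi_m$ of the sequence $(\phi_{i,j})$, and vectors $y_r\in B_{E_r}$ such that
$\sum_{r\in D_m}\psi_m^r(y_r)>\eps$ for every $m\in\N$. The operator
$$
X^*\longrightarrow\ell_1,\qquad
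\phi\longmapsto\Bigl(\sum_{r\in D_m}\phi^r(y_r)\Bigr)_{m\in\N}
$$
would then send $(\phi_{i,j})$ onto a set which is not relatively compact. This
contradicts the Schur property and proves the claim.

Take $n$ admissible for $D$ and let $U=\sum_{r\in D}I_{r,n}P_r\in L(X)$. We
have
$$
\tau_i(BUA)=\sum_{r\in D}\tau_i\bigl((BI_{r,n})(P_rA)\bigr)\longrightarrow0,
$$
because $P_qA=0$ and $F_q$ avoids $E_r$ for $r\neq q$. On the other hand,
$\|U\|\leq1$ by \eqref{eq:extension}. So the functions
$f_{i,j}=(\Id-U)Ae_{i,j}$ have norm at most $2$, and they vanish on $L_r$ for
every $r\in D$. By \eqref{eq:tail},
$$
|\phi_{i,j}(f_{i,j})|\leq|\mu_{i,j}(f_{i,j})|+2\eps.
$$
The sequences $(f_{i,j})$ and $(\mu_{i,j})$ are weakly null in $C(K)$ and in
$M(K)$, so $\mu_{i,j}(f_{i,j})\to0$ by the Dunford--Pettis property. Averaging
over $j$, we get
$$
\limsup_i|\tau_i(BA)|=\limsup_i\bigl|\tau_i\bigl(B(\Id-U)A\bigr)\bigr|\leq2\eps.
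$$
Since $\eps$ was arbitrary, the proof is complete.
\end{proof}

Here is the main result of the section.

\begin{theorem}\label{thm:multiplicative}
Suppose that $\F$ is incomparable. Then, for all $S,T\in L(X)$, the equality
$g_{ST}=g_S\,g_T$ holds on a residual subset of $G$.
\end{theorem}

\begin{proof}
We may assume that $\|S\|,\|T\|\leq1$. If the statement fails, there is
$\eps>0$ for which
$$
N=\{t\in G\,:\,|g_{ST}(t)-g_S(t)g_T(t)|>3\eps\}
$$
is non-meager. Apply Lemma~\ref{lemma:local} to the operators $S$, $T$ and $ST$
to get $t_0\in N$ and a ball $W$, and write $\lambda_U=g_U(t_0)$. Choose
$q\in Q\cap W$ different from $q_0$. Choose also $n$ admissible for $\{q\}$
such that $B(q,1/n)\subseteq W$. We consider three contractions:
\begin{align*}
H&:X\longrightarrow X, & Hf&=h_{q,n}f,\\
V&:F_q\longrightarrow X, & Vx&=h_{q,n}\,u_qx,\\
R&:X\longrightarrow F_q, & Rf&=x\quad\text{if }P_qf=(c+u_qx)|_{L_q}.
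\end{align*}
They satisfy $RV=\Id$, $RH=R$ and $\|Rf\|\leq\|P_qf\|$. The functions in the
ranges of $H$ and $V$ vanish on $G\setminus W$. Hence the choice of $W$ gives
$$
\|RSTV-\lambda_{ST}\Id\|\leq\eps,\qquad
\|RSH-\lambda_SR\|\leq\eps,\qquad
\|RTV-\lambda_T\Id\|\leq\eps.
$$
The last two inequalities imply $\|RSHTV-\lambda_S\lambda_T\Id\|\leq2\eps$.
Together with the first one, this yields
\begin{equation}\label{eq:defect}
\bigl\|RS(\Id-H)TV-(\lambda_{ST}-\lambda_S\lambda_T)\Id\bigr\|\leq3\eps.
\end{equation}
Since $P_q(\Id-H)=0$, Proposition~\ref{prop:avoid} applies to $A=(\Id-H)TV$ and
$B=RS$. Evaluating $\tau_i$ at the operator in \eqref{eq:defect} and letting
$i\to\infty$, we obtain $|\lambda_{ST}-\lambda_S\lambda_T|\leq3\eps$. This
contradicts $t_0\in N$.
\end{proof}

\begin{corollary}\label{cor:enc}
If $\F$ is incomparable, then $X(\F)$ is extremely non-complex. In fact, every
finite sum of squares of operators on $X(\F)$ satisfies the Daugavet equation.
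\end{corollary}

\begin{proof}
If $S=T_1^2+\dots+T_m^2$, then $g_S=g_{T_1}^2+\dots+g_{T_m}^2\geq0$ on a
residual set. This set is dense by Baire's theorem, so
Lemma~\ref{lemma:daugavet} applies.
\end{proof}

\section{Surjective isometries on the spaces $X(\F)$}\label{sec:isometries}

Theorem~\ref{thm:multiplicative} also determines the isometries. As in
\cite[\S5]{KMM2}, they turn out to be multiplications by a continuous sign, and
connectedness forces the sign to be constant.

\begin{theorem}\label{thm:isometries}
If $\F$ is incomparable, then $\iso\bigl(X(\F)\bigr)=\{\Id,-\Id\}$.
\end{theorem}

\begin{proof}
Let $T\in\iso(X)$. By Theorem~\ref{thm:multiplicative}, $g_T\,g_{T^{-1}}=1$ on
a dense set $G_0\subseteq G$. Both factors have modulus at most one, so
$|g_T|=1$ on $G_0$. Using \eqref{eq:atom} with $c=-g_T(t)$, we get
$T^*(\delta_t)=g_T(t)\delta_t$ for $t\in G_0$. In other words,
\begin{equation}\label{eq:sign}
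[Tf](t)=g_T(t)f(t)\qquad(t\in G_0,\ f\in X).
\end{equation}
The function $\rho_{q_0}$ belongs to $X$ and has no zeros in $G$. Hence
$\theta=T(\rho_{q_0})/\rho_{q_0}$ is continuous on $G$, and it agrees with
$g_T$ on $G_0$. Thus $\theta$ takes values in $\{-1,1\}$, and it is constant
because $G$ is connected. Since $G_0$ is dense in $K$, \eqref{eq:sign} shows
that $T=\pm\Id$.
\end{proof}

At this point we can already give a separable example.

\begin{example}\label{ex:ell2}
{\slshape There is a separable extremely non-complex Banach space $X$ such that
$\iso(X)=\{\Id,-\Id\}$ and $X^*=\ell_2\oplus_1Z$ for some $Z$. In particular,
$\iso(X^*)$ contains $\iso(\ell_2)$ as a subgroup.}

Indeed, let $\kappa=\aleph_0$ and $F_q=\ell_{p(q)}$, where
$p:Q\longrightarrow(1,\infty)$ is injective and $p(q_0)=2$. The unit vectors
and the coordinate functionals, grouped in consecutive blocks of length $2^i$,
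form a trace system on each $F_q$. By Pitt's theorem (see \cite{AK}), every
operator from $\ell_a$ into $\ell_b$ is compact when $b<a<\infty$. So every
operator on $F_q$ which factors through $F_r$ with $r\neq q$ is compact, and
$\F$ is incomparable. Now apply Corollaries \ref{cor:complemented}
and~\ref{cor:enc} and Theorem~\ref{thm:isometries}.
\end{example}

\section{The construction of the fibres}\label{sec:fibres}

This section uses only the definitions of trace system and of avoidance. Its
goal is the following result.

\begin{theorem}\label{thm:fibres}
Let $\kappa$ be an infinite cardinal and let $E$ be a Banach space of density
at most $\kappa$. Then there is a family of $\kappa$ Banach spaces of density
at most $\kappa$, equipped with trace systems, each of which avoids $E$ and all
the other members of the family.
\end{theorem}

We begin with the finite-dimensional ingredient, adapted from \cite{Davie}. Let
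$\Gamma_k$ be the group $\{-1,1\}^{3k}$ and let $\eps_k=2^{-k/4}$. For real
functions $a,b$ on $\Gamma_k$ we write
$\langle a,b\rangle=8^{-k}\sum_{v\in\Gamma_k}a(v)b(v)$.

\begin{lemma}\label{lemma:davie}
There are $k_0\in\N$ and, for each $k\geq k_0$, functions
$a_{k,j},b_{k,l}:\Gamma_k\longrightarrow\{-1,1\}$, where $1\leq j\leq2^k$ and
$1\leq l\leq2^{k+1}$, such that for every $k\geq k_0$:
\begin{enumerate}
\item[(a)] The $3\cdot2^k$ functions $a_{k,j}$, $b_{k,l}$ are orthonormal.
\item[(b)] For all $v,w\in\Gamma_k$,
$$
\Bigl|2^{-k}\sum_ja_{k,j}(v)a_{k,j}(w)
-2^{-k-1}\sum_lb_{k,l}(v)b_{k,l}(w)\Bigr|\leq2\eps_k.
$$
\item[(c)] For all $v\in\Gamma_k$ and $w\in\Gamma_{k+1}$,
$$
\Bigl|2^{-k-1}\sum_lb_{k,l}(v)a_{k+1,l}(w)\Bigr|\leq\eps_k.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
For all $k$, $j$ and $l$, choose characters $a_{k,j}$ and $\chi_{k,l}$ of
$\Gamma_k$ independently and uniformly at random, and put
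$b_{k,l}=(-1)^l\chi_{k,l}$. Condition (a) holds unless two of the characters
chosen on $\Gamma_k$ coincide, which has probability at most
$\binom{3\cdot2^k}{2}8^{-k}\leq5\cdot2^{-k}$.

The value of a random character at a point other than the identity is a
symmetric random sign. For $v=w$, the expression in (b) is zero. For $v\neq w$,
each of its two terms is an average of at least $2^k$ independent symmetric
signs. The expression in (c) is zero if $v$ and $w$ are both identities, and it
is an average of the same kind otherwise. By Hoeffding's inequality, such an
average has modulus greater than $\eps_k$ with probability at most
$2\exp(-2^k\eps_k^2/2)$. So the probability that one of (a), (b), (c) fails for
a given $k$ is at most
$$
5\cdot2^{-k}+\bigl(2\cdot8^{2k}+8^{2k+1}\bigr)\cdot2\exp\bigl(-2^{k/2-1}\bigr).
$$
This is summable in $k$. It suffices to take $k_0$ so that the sum over
$k\geq k_0$ is less than one.
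\end{proof}

Given an ordinal $\alpha$, let $\T_\alpha$ be the set of all finite sequences
$$
s=(i;\xi_0,\ldots,\xi_m),
$$
where $i\geq k_0$ and $m\geq0$ are integers and
$\alpha=\xi_0>\xi_1>\dots>\xi_m$ are ordinals. The \emph{level} of $s$ is
$|s|=i+m$, and its \emph{rank} is $\rk(s)=\xi_m$. The \emph{children} of $s$
are the sequences $s^\frown\xi$ with $\xi<\rk(s)$, and we denote the set of
them by $\mathrm{ch}(s)$. If $m=0$, we call $s$ a \emph{root}. Otherwise, $s$
is a child of a unique element $s^-$. There is exactly one root of each level
$i\geq k_0$.

For $1<p<\infty$, consider the space
$$
Z_{p,\alpha}=
\Bigl(\bigoplus_{s\text{ root}}\ell_\infty(\Gamma_{|s|})\Bigr)_{\ell_p}
\oplus_1
\Bigl(\bigoplus_{s\text{ not a root}}\ell_\infty(\Gamma_{|s|})\Bigr)_{\ell_1},
$$
whose elements we write as $z=(z_s)_{s\in\T_\alpha}$. The first summand is
separable and reflexive, and the second has the Schur property. As each level
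contains only one root,
\begin{equation}\label{eq:level}
\sum_{|s|=k}\|z_s\|_\infty\leq\|z\|\qquad(z\in Z_{p,\alpha},\ k\geq k_0).
\end{equation}
For $s\in\T_\alpha$ of level $k$ and $1\leq j\leq2^k$, let
$e_{s,j}\in Z_{p,\alpha}$ be the vector which has coordinate $a_{k,j}$ at $s$,
coordinate $b_{k-1,j}$ at $s^-$ if $s$ is not a root, and no other nonzero
coordinates. We define
$$
Y_{p,\alpha}=\overline{\mathrm{span}}\,
\{e_{s,j}\,:\,s\in\T_\alpha,\ 1\leq j\leq2^{|s|}\},
\qquad e_{s,j}^*(z)=\langle z_s,a_{|s|,j}\rangle.
$$
The density of $Y_{p,\alpha}$ is at most $\max\{|\alpha|,\aleph_0\}$. For
$t\in\T_\alpha$ of level $k$ and $1\leq l\leq 2^{k+1}$, we have
\begin{equation}\label{eq:children}
\langle z_t,b_{k,l}\rangle=\sum_{t'\in\mathrm{ch}(t)}e_{t',l}^*(z)
\qquad(z\in Y_{p,\alpha}).
\end{equation}
Indeed, both sides are bounded functionals of $z$, by \eqref{eq:level}. By
Lemma~\ref{lemma:davie}(a), at $z=e_{s,j}$ both are equal to $1$ if
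$s\in\mathrm{ch}(t)$ and $j=l$, and both are equal to $0$ otherwise.

When $s$ is the root of level $i$, we write $e_{i,j}$ and $e_{i,j}^*$ for
$e_{s,j}$ and $e_{s,j}^*$. These have norm one and are supported on the $i$-th
block of the $\ell_p$-sum and of its dual, respectively. Hence they form a
trace system on $Y_{p,\alpha}$, and this is the one we always use. The formula
for $\tau_i(T)$ also makes sense for an operator
$T:Y_{p,\alpha}\longrightarrow Y_{p,\gamma}$, if we take the vectors from the
domain and the functionals from the target space. The next result is the reason
for using trees.

\begin{prop}\label{prop:rank}
Let $\gamma<\alpha$ be ordinals and let
$T:Y_{p,\alpha}\longrightarrow Y_{p,\gamma}$ be an operator with $\|T\|\leq1$.
Then $|\tau_i(T)|\leq\eta_i$ for every $i\geq k_0$, where
$\eta_i=5\sum_{k\geq i}\eps_k$.
\end{prop}

\begin{proof}
For $s\in\T_\alpha$ and $t\in\T_\gamma$ of the same level $k$, put
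$$
\tau(s,t)=2^{-k}\sum_{j=1}^{2^k}e_{t,j}^*(Te_{s,j}).
$$

\noindent\emph{Claim~$1$}. If $s\in\T_\alpha$ has level $k$ and
$s'\in\mathrm{ch}(s)$, then
$$
\sum_{t\in\T_\gamma,\ |t|=k}\
\Bigl|\tau(s,t)-\sum_{t'\in\mathrm{ch}(t)}\tau(s',t')\Bigr|\leq5\eps_k.
$$

\noindent\emph{Proof of claim~$1$}. For $v\in\Gamma_k$, consider the vector
$$
y_v=2^{-k}\sum_ja_{k,j}(v)\,e_{s,j}-2^{-k-1}\sum_lb_{k,l}(v)\,e_{s',l}
\in Y_{p,\alpha}.
$$
Its coordinate at $s$ has norm at most $2\eps_k$, by
Lemma~\ref{lemma:davie}(b). By Lemma~\ref{lemma:davie}(c), its coordinate at
$s'$ has norm at most $\eps_k$ and, if $s$ is not a root, its coordinate at
$s^-$ has norm at most $\eps_{k-1}\leq2\eps_k$. The other coordinates vanish,
so $\|y_v\|\leq5\eps_k$. Next, \eqref{eq:children} in $Y_{p,\gamma}$ gives
\begin{align*}
\tau(s,t)-\sum_{t'\in\mathrm{ch}(t)}\tau(s',t')
&=2^{-k}\sum_j\bigl\langle(Te_{s,j})_t,a_{k,j}\bigr\rangle
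-2^{-k-1}\sum_l\bigl\langle(Te_{s',l})_t,b_{k,l}\bigr\rangle\\
&=8^{-k}\sum_{v\in\Gamma_k}(Ty_v)_t(v).
\end{align*}
By \eqref{eq:level}, the sum over $t$ of the moduli of these numbers is at most
$8^{-k}\sum_v\|Ty_v\|\leq5\eps_k$.

\noindent\emph{Claim~$2$}. For $s\in\T_\alpha$, let
$\Lambda(s)=\{t\in\T_\gamma:|t|=|s|,\ \rk(t)<\rk(s)\}$. Then
$$
\sum_{t\in\Lambda(s)}|\tau(s,t)|\leq\eta_{|s|}.
$$

\noindent\emph{Proof of claim~$2$}. We use transfinite induction on $\rk(s)$.
There is nothing to prove if $\Lambda(s)$ is empty, as happens when $\rk(s)=0$.
Otherwise, let $k=|s|$ and let $\Lambda$ be a nonempty finite subset of
$\Lambda(s)$. The ordinal $\xi=\max\{\rk(t):t\in\Lambda\}$ is smaller than
$\rk(s)$, so $s'=s^\frown\xi$ is a child of $s$ of rank $\xi$. The sets
$\mathrm{ch}(t)$ with $t\in\Lambda$ are pairwise disjoint and contained in
$\Lambda(s')$. By claim~$1$ and the induction hypothesis,
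$$
\sum_{t\in\Lambda}|\tau(s,t)|
\leq5\eps_k+\sum_{t'\in\Lambda(s')}|\tau(s',t')|
\leq5\eps_k+\eta_{k+1}=\eta_k.
$$
Taking the supremum over $\Lambda$ proves the claim.

Finally, let $s=(i;\alpha)$ and $t=(i;\gamma)$. Then $t\in\Lambda(s)$ and
$\tau(s,t)=\tau_i(T)$, so claim~$2$ gives the result.
\end{proof}

Next comes the counting argument, in the spirit of \cite{JS}.

\begin{lemma}\label{lemma:counting}
Let $Y$ be a closed subspace of a Banach space $Z$. Let $\Delta\subseteq Z$ be
a set such that $\dist(y_n,\Delta)\to0$ for every weakly null sequence $(y_n)$
in $Y$. Then, for each $1<p<\infty$, there are at most
$\max\{|\Delta|,\aleph_0\}$ ordinals $\alpha$ such that $Y_{p,\alpha}$ does not
avoid $Y$.
\end{lemma}

\begin{proof}
For each such $\alpha$, choose contractions
$A_\alpha:Y_{p,\alpha}\longrightarrow Y$ and
$B_\alpha:Y\longrightarrow Y_{p,\alpha}$ and $n\in\N$ with
$\limsup_i|\tau_i(B_\alpha A_\alpha)|>3/n$. The sequence $(A_\alpha e_{i,j})$
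is weakly null and $\eta_i\to0$. So we can choose $i$ and
$d_1,\ldots,d_{2^i}\in\Delta$ such that
$$
|\tau_i(B_\alpha A_\alpha)|>\frac3n,\qquad \eta_i<\frac1n,\qquad
\|A_\alpha e_{i,j}-d_j\|<\frac1n\quad(1\leq j\leq2^i).
$$
It is enough to show that the finite sequence $(n,i,d_1,\ldots,d_{2^i})$
determines $\alpha$. Suppose that the same sequence was chosen for two ordinals
$\gamma<\alpha$. Then $\|A_\alpha e_{i,j}-A_\gamma e_{i,j}\|<2/n$ for every
$j$. Applying Proposition~\ref{prop:rank} to $B_\gamma A_\alpha$, we reach the
contradiction
\begin{equation*}
\frac3n<|\tau_i(B_\gamma A_\gamma)|\leq|\tau_i(B_\gamma A_\alpha)|+\frac2n
\leq\eta_i+\frac2n<\frac3n.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lemma:three}
Let $1<p<\infty$.
\begin{enumerate}
\item[(a)] If $\kappa$ is infinite and $E$ has density at most $\kappa$, then
$Y_{p,\alpha}$ avoids $E$ for all but at most $\kappa$ ordinals $\alpha$.
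\item[(b)] For every ordinal $\gamma$, the space $Y_{p,\alpha}$ avoids
$Y_{p,\gamma}$ for all but countably many ordinals $\alpha$.
\item[(c)] If $1<r<\infty$ and $r\neq p$, then $Y_{p,\alpha}$ avoids
$Y_{r,\gamma}$ for all $\alpha$ and $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a). Apply Lemma~\ref{lemma:counting} with $Y=Z=E$ and $\Delta$ a dense subset
of cardinality at most $\kappa$.

(b). By the Schur property, the components in the $\ell_1$-sum of a weakly null
sequence of $Z_{p,\gamma}$ tend to zero in norm. So Lemma~\ref{lemma:counting}
applies with $Y=Y_{p,\gamma}$, $Z=Z_{p,\gamma}$ and $\Delta$ a countable dense
subset of the $\ell_p$-sum.

(c). The same observation and a gliding hump argument show that every weakly
null sequence in $Z_{p,\alpha}$ which is bounded away from zero has a
subsequence equivalent to the unit vector basis of $\ell_p$. The analogous
statement holds in $Z_{r,\gamma}$. Let
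$A:Y_{p,\alpha}\longrightarrow Y_{r,\gamma}$ and
$B:Y_{r,\gamma}\longrightarrow Y_{p,\alpha}$ be operators, and suppose that
$\tau_i(BA)$ does not tend to zero. Then $(e_{i,j})$ has a subsequence $(x_n)$
with $\inf_n\|BAx_n\|>0$. After passing to a further subsequence, $(x_n)$,
$(Ax_n)$ and $(BAx_n)$ are equivalent to the bases of $\ell_p$, $\ell_r$ and
$\ell_p$, respectively. Looking at the sums of the first $m$ terms, we find a
constant $C$ such that $m^{1/r}\leq Cm^{1/p}$ and $m^{1/p}\leq Cm^{1/r}$ for
all $m$. This forces $r=p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibres}]
Suppose first that $\kappa=\aleph_0$. For $p=2,3,\ldots$, use
Lemma~\ref{lemma:three}(a) to choose $\alpha_p<\omega_1$ such that
$Y_{p,\alpha_p}$ avoids $E$. These spaces are separable, and they avoid each
other by Lemma~\ref{lemma:three}(c).

Suppose now that $\kappa$ is uncountable. We use a standard free set argument
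(see \cite[Chapter~8]{Jech} for stationary sets and Fodor's lemma). For
$\gamma<\kappa^+$, the set
$$
N(\gamma)=\{\alpha<\kappa^+\,:\,Y_{2,\alpha}\text{ does not avoid }Y_{2,\gamma}\}
$$
is countable by Lemma~\ref{lemma:three}(b). The ordinals $\gamma<\kappa^+$ of
cofinality $\omega_1$ form a stationary set, and they satisfy
$\sup(N(\gamma)\cap\gamma)<\gamma$. By Fodor's lemma, this supremum takes a
constant value $\gamma_0$ on a stationary set $\Sigma$. Furthermore,
$$
C=\{\delta<\kappa^+\,:\,N(\gamma)\subseteq\delta\text{ for every }\gamma<\delta\}
$$
is closed and unbounded, so $\Sigma\cap C$ has cardinality $\kappa^+$. By
Lemma~\ref{lemma:three}(a), the same is true of
$$
\Sigma'=\{\alpha\in\Sigma\cap C\,:\,\alpha>\gamma_0
\text{ and }Y_{2,\alpha}\text{ avoids }E\}.
$$
Let $\alpha,\gamma\in\Sigma'$ be distinct. If $\alpha<\gamma$, then
$\alpha\notin N(\gamma)$ because $\alpha>\gamma_0$. If $\alpha>\gamma$, then
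$\alpha\notin N(\gamma)$ because $\alpha\in C$. So the spaces $Y_{2,\alpha}$
with $\alpha\in\Sigma'$ avoid $E$ and each other. They have density at most
$\kappa$, and any $\kappa$ of them form the required family.
\end{proof}

\section{The main example}\label{sec:main}

We can now prove the result announced in the introduction.

\begin{theorem}\label{thm:main}
Let $\kappa$ be an infinite cardinal and let $E$ be a Banach space of density
at most $\kappa$. Then there is a Banach space $X$ of density $\kappa$ with the
following properties:
\begin{enumerate}
\item[(a)] $X$ is extremely non-complex.
\item[(b)] $\iso(X)=\{\Id,-\Id\}$.
\item[(c)] $E$ is isometric to the range of a contractive projection on $X$
whose kernel is an $M$-ideal.
\item[(d)] $X^*=E^*\oplus_1Z$ for some Banach space $Z$. Consequently,
$\iso(E^*)$ is isomorphic to a subgroup of $\iso(X^*)$.
\end{enumerate}
\end{theorem}

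\begin{proof}
Put $F_{q_0}=E$, and index the spaces given by Theorem~\ref{thm:fibres} by the
set $Q\setminus\{q_0\}$, which has cardinality $\kappa$. The resulting family
$\F$ is incomparable, and $X=X(\F)$ has density $\kappa$, as we saw in
section~\ref{sec:notation}. Now (a) is Corollary~\ref{cor:enc} and (b) is
Theorem~\ref{thm:isometries}. Corollary~\ref{cor:complemented} gives (c) and
the decomposition in (d). Finally, $U\longmapsto U\oplus\Id_Z$ embeds
$\iso(E^*)$ into $\iso(X^*)$.
\end{proof}

The restriction on $\kappa$ is necessary, since $X$ contains $E$. The case
$\kappa=\aleph_0$ answers the question in \cite[\S6]{KMM2}.

\begin{corollary}
For every separable Banach space $E$, there is a separable extremely
non-complex Banach space $X$ such that $\iso(X)=\{\Id,-\Id\}$, $E$ is
$1$-complemented in $X$, and $E^*$ is an $L$-summand of $X^*$.
\end{corollary}

We close with two comments on the role of section~\ref{sec:fibres}.

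\begin{remark}
Some failure of approximation is unavoidable in Theorem~\ref{thm:main}. Let $E$
be Pe{\l}czy\'nski's universal space, which is separable and contains a
complemented copy of every separable space with the bounded approximation
property \cite{Pel}. Suppose that a separable space $X$ has this property and
contains a complemented copy of $E$. Then $\ell_2(X)$ is isomorphic to a
complemented subspace of $X$, and the decomposition method shows that $X$ is
isomorphic to $X\oplus X$. Hence there is $T\in L(X)$ with $T^2=-\Id$, and $X$
is not extremely non-complex.
\end{remark}

\begin{remark}
Since $\tau_i(\Id)=1$, a space which avoids $E$ is not isomorphic to a
complemented subspace of $E$. So Lemma~\ref{lemma:three}(a) extends the theorem
of Johnson and Szankowski \cite{JS} to all densities: {\slshape if $\kappa$ is
an infinite cardinal, then no Banach space of density $\kappa$ contains a
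complemented copy of every Banach space of density at most $\kappa$.}
\end{remark}

\end{document}
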